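\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newcommand{\Ex}{\mathrm{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\tp}{^{\mathsf T}}

\begin{document}

\noindent
{\bf Tridiagonal matrices and an elementary proof of the hard-to-soft edge
transition}

\begin{quote}\small
We consider the hard edge gap probability of a Laguerre ensemble when the
Laguerre parameter is large. Borodin and Forrester showed that for orthogonal,
unitary and symplectic symmetry it tends to the soft edge gap probability of
the corresponding Gaussian ensemble. A short proof is given, which is the same
for every $\beta>0$ and needs no formula for either probability. Both ensembles
are realized by tridiagonal matrices. After a diagonal change of variables,
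Donsker's theorem shows that corners of the two matrices have the same limiting
Rayleigh quotient. A moment estimate then allows the rest of the matrix to be
discarded.
\end{quote}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

Draw a permutation uniformly from the symmetric group $S_n$, where $n$ is a
Poisson variable of mean $t$, and write $L(t)$ for the length of its longest
increasing subsequence. In Poissonized form, the theorem of Baik, Deift and
Johansson \cite{BDJ} reads
\begin{equation}\label{bdj}
\lim_{t\to\infty}\Pr\big(L(t)\le 2\sqrt t+s\,t^{1/6}\big)=F_2(s).
\end{equation}
Here $F_\beta$, $\beta=1,2,4$, is the soft edge gap probability of the Gaussian
orthogonal, unitary or symplectic ensemble \cite{TW94,TW96}. Baik and Rains
\cite{BR} found limits of the same kind, involving $F_1$ and $F_4$, for fixed
point free involutions.

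Borodin and Forrester \cite{BF} identified these length distributions with the
hard edge gap probabilities $E_\beta^{\rm hard}$ of the Laguerre ensembles. For
example
\begin{equation}\label{lis}
\Pr(L(t)\le l)=E_2^{\rm hard}(4t;l).
\end{equation}
The limit laws thereby become consequences of their main result, the
hard-to-soft edge transition
\begin{equation}\label{bf}
\lim_{a\to\infty}E_\beta^{\rm hard}\big(a^2-2a(a/2)^{1/3}s+O(a);\,ca/2\big)
=F_\beta(s),
\end{equation}
in which $c=1$ for $\beta=1$ and $c=2$ for $\beta=2,4$
\cite[Theorem 1 and Corollary 2]{BF}.

The known proofs of (\ref{bf}) begin by computing both sides. In \cite{BF} they
are expanded in determinants of Bessel and Airy kernels, which are compared by
uniform asymptotics of Bessel functions. For $\beta=1$ this requires a passage
through superimposed Jacobi and Laguerre ensembles, and for $\beta=4$ an
identity linking the three symmetry classes. Bornemann \cite{Bo} streamlines the
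comparison, and refines it to an asymptotic expansion, by starting from the
Fredholm determinants of \cite{FS,DF}. These are in turn deduced from the
$\beta=1$ formulas just mentioned. Ram\'{\i}rez and Rider \cite{RR} proved the
transition for all $\beta>0$. They construct a random differential operator at
the hard edge, convert its eigenvalue problem to a diffusion, and compare this
with the soft edge diffusion of \cite{RRV}. Dumaz, Li and Valk\'o \cite{DLV}
obtained convergence of the operators themselves. Li, Valk\'o and Xu \cite{LVX}
treat finite matrices whose parameter grows with their size, and appeal to
\cite{DLV} when the growth is slow.

Our purpose is to prove (\ref{bf}) without computing either side. Beyond
standard facts on weak convergence, two things are assumed. One is the
tridiagonal realization of the ensembles \cite{DE}. The other is implicit in the
statement: the limits defining the two sides exist, and $F_\beta$ is a
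continuous distribution function. We need no correlation functions, Fredholm
determinants, Bessel or Airy functions, or stochastic differential equations,
and all $\beta$ are treated at once.

Several ingredients are borrowed. Viewing the matrices as difference operators,
after a diagonal rescaling, goes back to Edelman and Sutton \cite{ES}. The use
of Rayleigh quotients with the noise summed by parts is from \cite{RRV}, and
truncation to a bounded interval is the plan of \cite{DLV}. Lemma \ref{ims} is
the IMS localization formula \cite[Theorem 3.2]{CFKS}; a localization of the
Gaussian tridiagonal matrix also occurs in \cite[Appendix A]{BX}. Martingale
estimates for a discrete Riccati recursion are used in \cite{LVX}. What we add
is the identity (\ref{key}), which puts the Laguerre quotient in the same form
as the Gaussian one, and the moment estimate behind Proposition \ref{tail}.

Section 2 expresses the two gap probabilities in terms of tridiagonal matrices.
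In Section 3 a corner is split off from each matrix, and the smallest
eigenvalues of the two corners are shown to have a common limit. In Section 4 we
show that the remainder is negligible, and so obtain (\ref{bf}).

\section{Tridiagonal matrices and the two gap probabilities}

The Laguerre and Gaussian ensembles of size $N$ have eigenvalue densities
proportional to
\begin{equation}\label{pdf}
\prod_{l=1}^N\lambda_l^a e^{-c\lambda_l/2}\,|\Delta|^\beta\quad(\lambda_l>0),
\qquad\qquad
\prod_{l=1}^N e^{-c\lambda_l^2/2}\,|\Delta|^\beta,
\end{equation}
where $\Delta=\prod_{j<k}(\lambda_k-\lambda_j)$. For $\beta=1,2,4$ take $c$ as in
(\ref{bf}), and put $\gamma=\beta/c$. The gap probabilities are defined, in the
Laguerre and Gaussian ensemble respectively, by
\begin{align*}
E_\beta^{\rm hard}(s;a)&=\lim_{N\to\infty}
\Pr\Big(\lambda_{\min}>\frac{s}{4\gamma N}\Big),\\
F_\beta(s)&=\lim_{N\to\infty}\Pr\Big(\lambda_{\max}\le\sqrt{2\gamma N}
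+\frac{s}{\sqrt2\,(\gamma N)^{1/6}}\Big).
\end{align*}
These are the conventions of \cite{BF}, where for $\beta=4$ the number of
eigenvalues is written as $N/2$.

Now let $\beta>0$ and $\nu>-1/2$ be arbitrary. Take independent random variables
\[
x_j\sim\beta^{-1/2}\chi_{\beta(j+2\nu)},\qquad
y_j\sim\beta^{-1/2}\chi_{\beta j},\qquad
d_j\sim{\rm N}(0,2/\beta)\qquad(j=1,2,\dots).
\]
Let $G_N$ be the $N\times N$ symmetric tridiagonal matrix with $(j,j)$ entry
$d_j$ and $(j,j+1)$ entry $y_j$. Let $B_N$ be the $N\times N$ upper bidiagonal
matrix with $(j,j)$ entry $x_j$ and $(j,j+1)$ entry $-y_j$. Up to scale, signs
and the order of the basis, these are the matrices of Dumitriu and Edelman.

\begin{prop}[\cite{DE}]
The eigenvalue densities of $B_N\tp B_N$ and $G_N$ are proportional to
$\prod_l\lambda_l^{\beta(\nu+1/2)-1}e^{-\beta\lambda_l/2}|\Delta|^\beta$ and
$\prod_l e^{-\beta\lambda_l^2/4}|\Delta|^\beta$ respectively.
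\end{prop}

Thus the ensembles (\ref{pdf}) are realized by $\gamma B_N\tp B_N$, with
$\nu=(a+1)/\beta-1/2$, and by $(\gamma/2)^{1/2}G_N$. For $\nu>0$ introduce the
scaled tridiagonal matrices
\[
T^G=N^{1/6}\big(2\sqrt N-G_N\big),\qquad
T^L=\nu^{-4/3}\big(NB_N\tp B_N-\nu^2\big),
\]
and denote their smallest eigenvalues by $\Lambda_N^G$ and $\Lambda_N^L$. The
variable $-\Lambda^G_N$ converges in law, and we write $\Phi_\beta$ for the
limiting distribution function. For $\beta=1,2,4$ this is just the existence of
$F_\beta$, and $\Phi_\beta$ is continuous \cite{TW94,TW96}. For other $\beta$,
which are not needed for (\ref{bf}), the convergence is \cite[Theorem 1.1]{RRV}.
The definitions above now read
\begin{equation}\label{dict}
F_\beta(s)=\Phi_\beta(\gamma^{-2/3}s),\qquad
E_\beta^{\rm hard}\big(4\gamma^2(\nu^2-\nu^{4/3}s);a\big)
=\lim_{N\to\infty}\Pr(\Lambda_N^L>-s).
\end{equation}

We also record the moments of $\xi=\beta^{-1/2}\chi_{\beta\kappa}-\sqrt\kappa$.
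As $\kappa\to\infty$,
\begin{equation}\label{chi}
\Ex\,\xi^4=O(1),\qquad \Ex\,\xi^2\to\frac1{2\beta},\qquad
\Ex\,\xi=O(\kappa^{-1/2}).
\end{equation}
Indeed $(\sqrt\kappa+\xi)^2$ is a gamma variable with mean $\kappa$, variance
$2\kappa/\beta$ and fourth central moment $O(\kappa^2)$. The first statement
follows from $|\xi|\le|(\sqrt\kappa+\xi)^2-\kappa|/\sqrt\kappa$, the second from
the first and the central limit theorem, and the third from
$2\sqrt\kappa\,\Ex\,\xi+\Ex\,\xi^2=0$.

\section{The smallest eigenvalue of a corner}

Let $T$ stand for $T^G$ or $T^L$, and $\Lambda$ for its smallest eigenvalue. In
this section the limit is $N\to\infty$ in the Gaussian case. In the Laguerre
case it is taken along any sequence with $\nu\to\infty$ and $N\ge\nu^2$. Fix
$R>0$ and put
\[
h=N^{-1/3}\ \ \mbox{(Gaussian)},\qquad h=\nu^{2/3}/N\ \ \mbox{(Laguerre)},
\qquad m=2\lfloor R/(2h)\rfloor .
\]
In both cases $h\to0$ and $Nh\to\infty$, so $mh\to R$ and $m=o(N)$.

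We label rows and columns from the far end, by $k=N+1-j$, and write
$\hat x_k=x_j$, $\hat y_k=y_j$, $\hat d_k=d_j$. The \emph{corner} is the
principal submatrix of $T$ with $1\le k<m$, and the \emph{remainder} is the
principal submatrix with $k>m/2$. Their smallest eigenvalues are denoted by
$\Lambda'$ and $\Lambda''$.

\begin{lemma}\label{ims}
We have
\[
\min(\Lambda',\Lambda'')-\frac{\pi^2}{m^2}\max_{k<m}|T_{k,k+1}|
\ \le\ \Lambda\ \le\ \Lambda'.
\]
\end{lemma}

\begin{proof}
The upper bound is the variational principle. For the lower bound, let $\theta_k$
be $0$ for $k\le m/2$, be $\pi/2$ for $k\ge m$, and increase in steps of $\pi/m$
in between. Given a unit vector $u$, put $u'_k=u_k\cos\theta_k$ and
$u_k''=u_k\sin\theta_k$. These vectors are supported on the corner and the
remainder respectively, and $|u'|^2+|u''|^2=1$. Moreover
\[
\langle u,Tu\rangle=\langle u',Tu'\rangle+\langle u'',Tu''\rangle
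+2\Big(1-\cos\frac\pi m\Big)\sum_{m/2\le k<m}T_{k,k+1}u_ku_{k+1}.
\]
Now use $2(1-\cos\theta)\le\theta^2$ and $\sum|u_ku_{k+1}|\le1$.
\end{proof}

We will write the Rayleigh quotient of each corner in the form
\begin{equation}\label{quot}
\frac{\sum_{k=1}^m\big[h^{-1}p_k(g_k-g_{k-1})^2-W_k(g_k^2-g_{k-1}^2)\big]}
{h\sum_{k=1}^m\rho_kg_k^2},\qquad g_0=g_m=0.
\end{equation}
To describe its limit, let $\|\cdot\|$ be the norm of $L^2(0,R)$, and for a
continuous function $W$ set
\[
Q(f)=\int_0^R\big(f'^2-2Wff'\big)\,dt,\qquad
\cE_R(W)=\inf_{0\ne f\in H_0^1(0,R)}\frac{Q(f)}{\|f\|^2}.
\]

\begin{lemma}\label{fe}
Suppose that $p_k\to1$, $\rho_k\to1$ and $W_k-W(kh)\to0$, uniformly for
$1\le k\le m$. Then the minimum of (\ref{quot}) over $g\neq0$ tends to
$\cE_R(W)$.
\end{lemma}

\begin{proof}
Normalize $g$ by $h\sum g_k^2=1$. Let $f$ be the piecewise linear function with
$f(kh)=g_k$, vanishing on $[mh,R]$. Then $\|f\|^2=1-h^2\|f'\|^2/6\le1$. On the
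$k$th mesh interval, $f'^2$ has integral $h^{-1}(g_k-g_{k-1})^2$ and $2ff'$ has
integral $g_k^2-g_{k-1}^2$. So, uniformly in $g$, the numerator of (\ref{quot})
is $Q(f)+o(1)(1+\|f'\|^2)$ and the denominator is $1+o(1)$. As long as $\|f'\|$
stays bounded, the quotient is therefore $Q(f)/\|f\|^2+o(1)$.

Sampling a smooth function of compact support in $(0,R)$ gives interpolants
which converge to it in $H^1_0$. Such functions are dense, so the upper limit of
the minima is at most $\cE_R(W)$. In particular the minima are bounded above.
Since $Q(f)\ge\frac12\|f'\|^2-2\max W^2$, the minimizers have $\|f'\|$ bounded.
Hence the lower limit is at least $\cE_R(W)$.
\end{proof}

From now on $b$ is a standard Brownian motion, and
\[
W(t)=\frac{t^2}2+\frac{2}{\sqrt\beta}\,b(t).
\]
We use Donsker's theorem in its version for triangular arrays \cite{Pr}. Suppose
that for each $h$ the variables $Z_1,\dots,Z_m$ are independent, with means
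$o(\sqrt h)$, variances tending to $4/\beta$ and bounded fourth moments, all
uniformly. Then
\begin{equation}\label{don}
\tfrac12(kh)^2+\sqrt h\,(Z_1+\dots+Z_k),
\end{equation}
as a function of $t=kh$, converges in law to $W$ in the uniform topology.

\begin{prop}\label{corner}
In both the Gaussian and the Laguerre case, $\Lambda'\to\cE_R(W)$ in law, and
$h^2\max_{k<m}|T_{k,k+1}|\to1$ in probability.
\end{prop}

\begin{proof}
With $j=N+1-k$, write $\hat x_k=\sqrt{j+2\nu}+\xi_k$ and
$\hat y_k=\sqrt j+\eta_k$. For $k\le m$ the variables $\xi_k,\eta_k$ obey
(\ref{chi}), and their means are $O(N^{-1/2})=o(\sqrt h)$. By the fourth moment
bound, outside an event of probability $O(mh^{4/3})=o(1)$ we have
\[
|\xi_k|,\ |\eta_k|\le h^{-1/3}\qquad(k\le m).
\]
We assume this in the estimates below, all of which are uniform in $k\le m$.

We will show that the Rayleigh quotient of the corner is (\ref{quot}), where
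$p_k,\rho_k\to1$ in probability and $W_k$ converges in law to $W$. By
Skorokhod's representation theorem \cite[Theorem 6.7]{Bi} these limits may be
taken to be almost sure, and Lemma \ref{fe} then gives the first assertion. Let
$u$ be supported on the corner, so that $u_0=u_m=0$.

\smallskip\noindent
\emph{The Gaussian case.} Completing squares gives
\[
h\langle u,Tu\rangle=\sum_{k=1}^m\frac{\hat y_k}{h\sqrt N}(u_k-u_{k-1})^2
+\sum_{k=1}^{m-1}V_ku_k^2,
\]
where
\[
V_k=\sqrt h\,\big(2\sqrt N-\hat y_k-\hat y_{k+1}-\hat d_k\big)
=kh^2-\sqrt h\,(\eta_k+\eta_{k+1}+\hat d_k)+O(h^2).
\]
Summing by parts, we obtain (\ref{quot}) with $g=u$, $\rho_k=1$,
$p_k=\hat y_k/\sqrt N\to1$ and $W_k=V_1+\dots+V_{k-1}$. Up to $O(h^{1/6})$,
$W_{k+1}$ is (\ref{don}) with $Z_i=-2\eta_i-\hat d_i$, whose variance tends to
$2/\beta+2/\beta$. The second assertion holds because
$h^2|T_{k,k+1}|=\hat y_{k+1}/\sqrt N$.

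\smallskip\noindent
\emph{The Laguerre case.} Put $\delta=\nu^{-1/3}$ and $\sigma=\nu/\sqrt N\le1$.
Then
\[
T=\frac{B_N\tp B_N-\sigma^2}{Nh^2},\qquad \frac1N=\delta^2h,\qquad
\frac{\sigma}{\sqrt N}=\frac h\delta .
\]
Since $m/N=O(\delta^2)$, $\nu/N\le\delta^3$ and
$h^{-1/3}=\sqrt N\,\delta h^{1/6}$,
\begin{equation}\label{size}
\hat x_k,\ \ \hat y_k,\ \ \hat x_k-\sigma\ =\ \sqrt N\,(1+o(\delta)).
\end{equation}
This gives the second assertion, as
$h^2|T_{k,k+1}|=\hat x_{k+1}\hat y_{k+1}/N$.

We have $|B_Nu|^2=\sum_{k=1}^m(\hat x_ku_k-\hat y_ku_{k-1})^2$. Change variables
by
\[
u_k=\omega_kg_k,\qquad \omega_k=\prod_{i=1}^k\frac{\hat y_i}{\hat x_i-\sigma}.
\]
Then $\hat y_ku_{k-1}=(\hat x_k-\sigma)\omega_kg_{k-1}$, and expanding both sides
verifies the identity
\begin{equation}\label{key}
(\hat x_ku_k-\hat y_ku_{k-1})^2-\sigma^2u_k^2=
\omega_k^2(\hat x_k-\sigma)
\big[\hat x_k(g_k-g_{k-1})^2+\sigma(g_k^2-g_{k-1}^2)\big].
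\end{equation}
Sum over $k$ and divide by $Nh^2|u|^2$. Because $\sum(g_k^2-g_{k-1}^2)=0$, the
result is (\ref{quot}) with
\[
\rho_k=\omega_k^2,\qquad p_k=\frac{w_k\hat x_k}{\sqrt N},\qquad
W_k=\frac{1-w_k}{\delta},\qquad\mbox{where}\quad
w_k=\omega_k^2\,\frac{\hat x_k-\sigma}{\sqrt N}.
\]

It remains to estimate $\omega_k$. Using $\nu^2\le N$ and $k/N=O(\delta^2)$, we
find
\[
\frac{\sqrt{j+2\nu}-\sqrt j-\sigma}{\sqrt j}
=\frac\nu j-\frac{\nu}{\sqrt{jN}}+O\Big(\frac1N\Big)
=\frac{\nu k}{2N^2}+O\Big(\frac1N\Big),
\]
and the numerator on the left is $O(1)$. Also $\nu/N^2=\delta h^2$. Expanding the
logarithms of $\hat x_k-\sigma$ and $\hat y_k$ about $\sqrt j$ therefore gives
\[
\log\frac{\hat x_k-\sigma}{\hat y_k}=\frac{\delta kh^2}{2}
+\frac{\xi_k-\eta_k}{\sqrt j}+O\Big(\frac{1+\xi_k^2+\eta_k^2}N\Big).
\]
The sum of the error bounds over $k\le m$ has mean $O(m/N)=O(\delta^2)$. So, up
to an error tending to $0$ in probability, $-\delta^{-1}\log\omega_k^2$ is
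(\ref{don}) with
\[
Z_i=2\Big(\frac{N}{N+1-i}\Big)^{1/2}(\xi_i-\eta_i),
\]
whose variance tends to $4/\beta$. Thus $-\delta^{-1}\log\omega_k^2$ converges in
law to $W$, and by (\ref{size}) so does $-\delta^{-1}\log w_k$. Since
$\delta\to0$, it follows that $p_k,\rho_k\to1$ and
$W_k+\delta^{-1}\log w_k\to0$ in probability.
\end{proof}

\section{The hard-to-soft edge transition}

We can now state the result in the variables of Section 2.

\begin{thm}\label{main}
Let $\beta>0$, and let $s$ be a point of continuity of $\Phi_\beta$. Then
\[
\lim_{\nu\to\infty}\ \limsup_{N\to\infty}\
\big|\Pr(\Lambda_N^L>-s)-\Phi_\beta(s)\big|=0 .
\]
\end{thm}

Translated by (\ref{dict}), this gives the theorem of Borodin and Forrester with
a slightly larger error allowed.

\begin{cor}\label{cor}
For $\beta=1,2,4$ and every real $s$, the limit (\ref{bf}) holds as
$a\to\infty$ through real values, even with $O(a)$ replaced by $o(a^{4/3})$.
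\end{cor}

\begin{proof}
The Laguerre exponent $ca/2$ corresponds to $\nu=a/(2\gamma)+O(1)$. Hence
\[
4\gamma^2\nu^2=a^2+O(a),\qquad 4\gamma^2\nu^{4/3}\sim\gamma^{2/3}\,2a(a/2)^{1/3}.
\]
So the first argument in (\ref{bf}) is $4\gamma^2(\nu^2-\nu^{4/3}s_a)$ with
$s_a\to\gamma^{-2/3}s$. Now apply (\ref{dict}) and Theorem \ref{main}, noting
that $\Pr(\Lambda_N^L>-s)$ is monotone in $s$ and that $\Phi_\beta$ is
continuous.
\end{proof}

We turn to the proof of Theorem \ref{main}. Let $\varlimsup$ mean
$\limsup_{N\to\infty}$ in the Gaussian case and
$\limsup_{\nu\to\infty}\limsup_{N\to\infty}$ in the Laguerre case, and define
$\varliminf$ likewise. Proposition \ref{corner} applies to these iterated limits,
since it holds along every sequence with $\nu\to\infty$ and $N\ge\nu^2$. As $R$
increases, $\cE_R(W)$ decreases to a limit $\cE\in[-\infty,\infty)$. (This is the
ground state energy of the stochastic Airy operator of \cite{RRV}, but we need
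none of its properties.)

\begin{lemma}\label{red}
In either case, suppose that
\begin{equation}\label{neg}
\lim_{R\to\infty}\varlimsup\,\Pr(\Lambda''\le s)=0\qquad\mbox{for every real } s.
\end{equation}
Then for every real $s$,
\begin{equation}\label{sand}
\Pr(\cE>s)\le\varliminf\,\Pr(\Lambda>s)\le\varlimsup\,\Pr(\Lambda>s)
\le\Pr(\cE\ge s).
\end{equation}
\end{lemma}

\begin{proof}
Let $\epsilon>0$ and $R>\pi/\sqrt\epsilon$. By Proposition \ref{corner}, the term
subtracted in Lemma \ref{ims} tends in probability to $\pi^2/R^2<\epsilon$. These
two results therefore give
\begin{align*}
\varlimsup\,\Pr(\Lambda>s)&\le\Pr(\cE_R(W)\ge s),\\
\varliminf\,\Pr(\Lambda>s)&\ge\Pr(\cE_R(W)>s+\epsilon)
-\varlimsup\,\Pr(\Lambda''\le s+\epsilon).
\end{align*}
Let $R\to\infty$, using $\cE_R(W)\downarrow\cE$, and then let $\epsilon\to0$.
\end{proof}

To check (\ref{neg}) we observe that the remainder is built from $G_{N'}$ or
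$B_{N'}\tp B_{N'}$, where $N'=N-m/2$. It is thus a smaller copy of the same
ensemble. In the Gaussian case
\[
\Lambda''=(N/N')^{1/6}\Lambda^G_{N'}+2N^{1/6}\big(\sqrt N-\sqrt{N'}\big).
\]
The first term converges in law to a limit independent of $R$, and the second
tends to $R/2$, so (\ref{neg}) holds. Since $-\Lambda_N^G$ has the limit law
$\Phi_\beta$, we conclude from (\ref{sand}) that
\begin{equation}\label{ident}
-\cE\ \mbox{ has distribution function }\ \Phi_\beta .
\end{equation}
In the Laguerre case the following bound takes the place of convergence in law.

\begin{prop}\label{tail}
For $M>2/\beta$ we have $\displaystyle\
\varlimsup\,\Pr(\Lambda^L_N\le-M)\le\frac{720}{M-2/\beta}$.
\end{prop}

\begin{proof}
With $\delta=\nu^{-1/3}$ as before, put
\[
q=\lceil1/\delta\rceil,\qquad\mu=\nu-\frac q\beta,\qquad
\lambda=(1-M\delta^2)\frac{\nu^2}N,\qquad t_j=\frac{\lambda j}{\mu^2}.
\]
The number $t_*=t_N$ does not depend on $N$, and
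$1-t_*\sim(M-2/\beta)\delta^2$ as $\nu\to\infty$. Fix $\nu$ so large that $q>2$,
$\mu>0$ and $0<t_*<1$.

The event $\Lambda_N^L>-M$ says that $B_N\tp B_N-\lambda$ is positive definite.
In the original labelling, this matrix has diagonal entries
$x_j^2+y_{j-1}^2-\lambda$ (with $y_0=0$) and off-diagonal entries $-x_jy_j$.
Gaussian elimination produces the pivots $x_j^2(1-r_j)$, where
\[
r_1=\frac\lambda{x_1^2},\qquad
r_{j+1}=\frac1{x_{j+1}^2}\Big(\lambda+\frac{y_j^2\,r_j}{1-r_j}\Big).
\]
So the matrix is positive definite if $r_1,\dots,r_N<1$.

Set $z_j=jr_j/\mu$, and fix an integer $J>2\mu$. Let $A$ be the event that
$r_1,\dots,r_{J-1}<1$ and $z_J\le1/J$. As $N\to\infty$ we have $\lambda\to0$, so
each $r_j\to0$ almost surely and $\Pr(A)\to1$. On $A$, let $\tau$ be the first
$j\ge J$ with $z_j>1$. For $J\le j<\tau$ we have $0<r_j<1/2$. Hence, on $A$,
positive definiteness can fail only if $\tau\le N$. We bound the probability of
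this by following the $q$th moment of $z_j$.

Let $J\le j<N$. Condition on $x_1,\dots,x_j,y_1,\dots,y_{j-1}$, and suppose that
$A$ holds and $j<\tau$. Then $z=z_j\in(0,1]$, and
\[
z_{j+1}=\frac{j+1}{x_{j+1}^2}
\Big(\frac{\mu t_j}{j}+\frac{y_j^2}{j}\,\frac{z}{1-\mu z/j}\Big).
\]
For a fixed integer $n$ and $\beta\kappa/2>-n$, the gamma integral gives
\[
\Ex\Big(\frac{\chi^2_{\beta\kappa}}{\beta\kappa}\Big)^n
=\frac{\Gamma(\beta\kappa/2+n)}{(\beta\kappa/2)^n\,\Gamma(\beta\kappa/2)}
=1+\frac{n(n-1)}{\beta\kappa}+O(\kappa^{-2}).
\]
(We may take $n=-q$ for $x_{j+1}$, because $\beta\nu>q$.) The $q$th moments of
the two independent factors of $z_{j+1}$ are therefore, up to $O(j^{-2})$,
\[
1+\frac qj\Big(\frac{q+1}\beta-2\nu\Big)\qquad\mbox{and}\qquad
z^q+\frac qj\Big(\mu t_jz^{q-1}+\frac{q-1}\beta z^q+\mu z^{q+1}\Big).
\]
Multiplying them and using $2\nu-2q/\beta=2\mu$, we find the conditional mean
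\begin{equation}\label{drift}
\Ex\,z_{j+1}^q=z^q+\frac{q\mu}{j}\,z^{q-1}(z^2-2z+t_j)+O(j^{-2}),
\end{equation}
where the implied constant depends only on $\beta$ and $\nu$.

Next, for $0\le z\le1$ and $0<t<1$,
\begin{equation}\label{elem}
z^{q-1}(z^2-2z+t)\le\frac{720\,t}{(q-2)^6(1-t)^2}.
\end{equation}
Indeed the left side is positive only if $(1-z)^2>1-t$. In that case
$z\le z(2-z)<t$ and $z^2-2z+t\le(1-z)^2$, while
$z^{q-2}\le e^{-(q-2)(1-z)}\le6!\,(q-2)^{-6}(1-z)^{-6}$. Multiplying these three
bounds and using $(1-z)^4>(1-t)^2$ gives (\ref{elem}).

Now sum (\ref{drift}) up to the time $\min(\tau,N)$, and apply (\ref{elem}).
This gives
\[
\Pr(A,\ \tau\le N)\le\Ex\big[z^q_{\min(\tau,N)};A\big]
\le J^{-q}+\frac{720\,q\mu}{(q-2)^6}\sum_{j=J}^{N-1}\frac{t_j}{j(1-t_j)^2}
+O(1/J).
\]
Since $t_j/j=t_{j+1}-t_j$, the sum is at most
$\int_0^{t_*}(1-t)^{-2}dt\le1/(1-t_*)$. Letting $N\to\infty$ and then
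$J\to\infty$, we obtain
\[
\limsup_{N\to\infty}\Pr(\Lambda_N^L\le-M)\le\frac{720\,q\mu}{(q-2)^6(1-t_*)}.
\]
As $\nu\to\infty$ we have $q\sim\delta^{-1}$ and $\mu\sim\delta^{-3}$, so the
right side tends to $720/(M-2/\beta)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
In the Laguerre case the remainder satisfies
\[
1+\delta^2\Lambda_{N'}^L=\frac{N'}{N}\,(1+\delta^2\Lambda''),\qquad
\frac{N'}N=1-\frac{\delta^2mh}2 .
\]
For large $\nu$ and $N\ge\nu^2$, the inequality $\Lambda''\le s$ therefore implies
\[
\Lambda^L_{N'}\le s-\tfrac12mh\,(1+\delta^2s)\le s-R/3 .
\]
Also $N'\to\infty$ with $N$ when $\nu$ is large and fixed. Proposition
\ref{tail} with $M=R/3-s$ now gives (\ref{neg}). Hence (\ref{sand}) holds for
$\Lambda_N^L$. Replace $s$ there by $-s$. By (\ref{ident}), both outer terms
equal $\Phi_\beta(s)$ when $s$ is a point of continuity.
\end{proof}

Finally we return to increasing subsequences. For
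$l=\lfloor2\sqrt t+s\,t^{1/6}\rfloor$ one has $4t=l^2-2l(l/2)^{1/3}s+O(l)$, so
Corollary \ref{cor} and the identity (\ref{lis}) yield (\ref{bdj}). The
Poissonized limit laws of Baik and Rains follow in the same way from the cases
$\beta=1,4$ and the corresponding identities for involutions \cite{BF,Bo}.

\end{document}
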